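\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\R}{\mathbb{R}}
\title{Classification of Parallel Electric and Magnetic Fields in Friedmann--Robertson--Walker Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Source-free Maxwell fields with $\vec E\times\vec B=0$ are classified in every Friedmann--Robertson--Walker (FRW) universe, Minkowski space included. No symmetry or time dependence is assumed. Locally, on a dense open set, there are exactly four families. Two are the familiar monochromatic and transverse stationary waves. The third exists only when space is flat, and the fourth only when it is negatively curved. We then find all globally smooth solutions in the closed and flat universes, and all globally analytic ones in the open universe. In a closed universe every parallel field has a single frequency in conformal time.
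\end{abstract}

\section{Parallel Fields in an FRW Background}

Chu and Ohkawa \cite{CO} pointed out that the electric and magnetic fields of a vacuum wave can be parallel, so that no energy flows; see also \cite{Sal,Bro}. Pinheiro, Helay\"el-Neto and Dias \cite{PHD} took up the question in an FRW background. They proposed a non-parallel solution and concluded that gravity destroys the alignment. Non-parallel fields also exist without gravity, however. To identify the effect of the background one needs to know all the parallel solutions, and we determine them here.

Earlier results concern special forms of the field. In flat space, the plane waves were found in \cite{SKU}, non-transverse monochromatic waves in \cite{UKS}, and general plane and spherical waves by Nishiyama \cite{Nis}. Goto \cite{Goto} builds parallel fields from eigenfields of the curl on Riemannian three-manifolds, and a particular FRW solution is proposed in \cite{ADPK}. We know of no previous classification without an ansatz, even in Minkowski space.

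The electromagnetic field is a test field with the Maxwell action, in the metric
\begin{equation}
ds^2=dt^2-a^2(t)\,g=a^2\,(d\eta^2-g).
\end{equation}
Here $g$ is the metric of $M=S^3,\R^3,H^3$, with curvature $K=+1,0,-1$, and the conformal time $\eta$ ranges over any open interval $I$. Let $\vec E,\vec B$ be the orthonormal components measured by comoving observers. We regard $F=a^2(\vec E+i\vec B)$ as a vector, or a one-form, on $(M,g)$. By conformal invariance the field equations are
\begin{equation}\label{max}
i\,\partial_\eta F=\curl F,\qquad \dv F=0 .
\end{equation}
Equivalently, the two-form $d\eta\wedge F+i*F$ is closed, where $*$ is the Hodge star of $g$.

We call a smooth solution \emph{parallel} if $\vec E\times\vec B=0$. By Poynting's theorem, $\rho=|F|$ is then independent of $\eta$. Where $\rho>0$ we can write locally $F=e^{-i\theta}v$, with $v$ and $\theta$ real and smooth. The phase $\theta$ is fixed modulo $\pi$ by $F\cdot F=e^{-2i\theta}\rho^2$; up to conventions it is the complexion of Rainich, Misner and Wheeler \cite{MW}. With $\lambda=\partial_\eta\theta$, the equations (\ref{max}) become
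\begin{equation}\label{sys}
\curl v=\lambda v,\qquad \dv v=0,\qquad
\partial_\eta v=v\times\nabla\theta,\qquad v\cdot\nabla\theta=0 .
\end{equation}
We now give four families of solutions. Throughout, $C$ is a complex constant.

\medskip\noindent\textbf{I. Monochromatic fields, any $K$.} For a real constant $\nu$, possibly zero, and a real time-independent field $v$,
\begin{equation}\label{I}
F=Ce^{-i\nu\eta}v,\qquad \curl v=\nu v,\qquad \dv v=0 .
\end{equation}
Any solution with $\nabla\theta=0$ is locally of this form. Indeed, (\ref{sys}) then gives $\partial_\eta v=0$, and $\curl v=\lambda(\eta)v$ forces $\lambda$ to be constant.

\medskip\noindent\textbf{II. Transverse fields, any $K$.} Let $r$ be the signed distance from a totally umbilic surface $\Sigma$, so that $g=dr^2+S(r)^2g_\Sigma$. Such a surface is a sphere, a Euclidean plane, a horosphere, or a surface at constant distance (possibly zero) from a hyperbolic plane. For a holomorphic one-form $\varphi$ on $\Sigma$ and real functions $f,\tilde f$, take
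\begin{equation}\label{II}
F=e^{-if(\eta-r)}\varphi+e^{-i\tilde f(\eta+r)}\bar\varphi .
\end{equation}

\noindent\textbf{Lemma 1.} \emph{Let $Q$ be a rectangle, possibly infinite, in the $(\eta,r)$ plane, and let $D\subset\Sigma$ be open and connected. The parallel fields on $Q\times D$ with $F\cdot\nabla r=0$ are exactly the fields (\ref{II}).}

\smallskip
To prove this, write $F=A\,d\zeta+B\,d\bar\zeta$ in a conformal coordinate $\zeta$, with $(\operatorname{Re}\zeta,\operatorname{Im}\zeta,r)$ positively oriented. The divergence equation and the normal component of the curl equation give $\partial_{\bar\zeta}A=\partial_\zeta B=0$. The other components give $A=A(\eta-r,\zeta)$ and $B=B(\eta+r,\bar\zeta)$. The field is parallel exactly when $|A|^2=|B|^2$. In that case both sides are annihilated by $\partial_\eta\pm\partial_r$, so they do not depend on $(\eta,r)$. Holomorphic functions of equal modulus differ by a constant phase, and (\ref{II}) follows.

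\medskip\noindent\textbf{III. Waves with turning fronts, $K=0$.} Let $n(\theta)$ be any unit-speed curve on the unit sphere, let $\ell=n\times n'$, and let $\mu(\theta)$ be any real function. Define $\theta(\eta,\vec x)$ implicitly, where $\mu'+\ell'\cdot\vec x\neq0$, and set
\begin{equation}\label{III}
\eta-\ell(\theta)\cdot\vec x=\mu(\theta),\qquad F=Ce^{-i\theta}n(\theta).
\end{equation}
Then $\nabla\theta=-\lambda\ell$. The identities $\ell\times n'=-n$, $\ell\times n=n'$ and $\ell\cdot n=\ell\cdot n'=0$ give all of (\ref{sys}). For instance, a circle of colatitude $\alpha\in(0,\pi/2)$ with $\mu=0$ gives the Cartesian components
\[
F=e^{-i\chi\sin\alpha}(\sin\alpha\cos\chi,\ \sin\alpha\sin\chi,\ \cos\alpha),\qquad
\chi=\phi+\arccos\frac{z\sin\alpha-\eta}{R\cos\alpha},
\]
where $(R,\phi,z)$ are cylindrical coordinates.

\medskip\noindent\textbf{IV. Waves of the open universe, $K=-1$.} Use the half-space model $g=(dx^2+dy^2+dz^2)/z^2$, $z>0$. For any real function $Y$ of $\xi=x+z\sinh\eta$, take
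\begin{equation}\label{IV}
F=C\,\frac{-z\sinh\eta\,dx+(y-Y(\xi))\,dy+z\,dz}{z\cosh\eta+i\,(y-Y(\xi))}.
\end{equation}
The numerator is real, so $\vec E\times\vec B=0$. To check (\ref{max}), put $w=z\cosh\eta+iy$ and $\beta=z(-\sinh\eta\,dx+i\cosh\eta\,dy+dz)$. Then
\begin{equation}\label{IVb}
F=C\,(-i\,dy+G\beta),\qquad G=\frac1{w-iY(\xi)},\qquad
d\eta\wedge\beta+i*\beta=d\xi\wedge dw .
\end{equation}
The static form $dy$ is closed and coclosed, and $G\,d\xi\wedge dw$ is closed. Hence $F$ is a solution. It is regular on all of $I\times H^3$, and (\ref{IVb}) shows that it remains regular where $Y$ has a pole.

\medskip
Families I and II are the known constructions, carried over to FRW space by conformal invariance. Families III and IV appear to be new as parallel fields, although their ingredients are classical. The implicit equation in (\ref{III}) is that of the functionally invariant waves of Smirnov and Sobolev, and $G\,d\xi\wedge dw$ is a null field of Bateman's type \cite{Bat}.

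The last two families are not contained in the first two. In I we have $\nabla\theta=0$, and in II the line spanned by $\nabla\theta$ is constant in time. In III this line turns whenever $\ell'\ne0$. In IV the ratio $\partial_x\theta/\partial_y\theta=-Y'(\xi)$ changes with time whenever $Y''\neq0$. Our first result is that the list is complete.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $F$ be a parallel field on an open subset of $I\times M$. Near each point of a dense open subset of its domain, and up to a proper isometry of $M$ and a shift of $\eta$, the field belongs to}
\begin{center}
\emph{I or II if $K=+1$;\qquad I, II or III if $K=0$;\qquad I, II or IV if $K=-1$.}
\end{center}

\section{Integrability Conditions and Local Solutions}

We prove Theorem 1 with a moving frame. Clelland and Klotz \cite{CK} used this method for the time-independent equations $\curl v=\lambda v$, $\dv v=0$. Here the frame also evolves in time, and the extra conditions allow a complete integration.

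Taking the divergence of $\curl v=\lambda v$ gives $v\cdot\nabla\lambda=0$. Taking the gradient of $v\cdot\nabla\theta=0$ gives $\nabla_{\nabla\theta}v=-\nabla_v\nabla\theta+\lambda v\times\nabla\theta$, and therefore
\[
\curl(v\times\nabla\theta)=(\Delta\theta)v-2\nabla_v\nabla\theta+\lambda v\times\nabla\theta .
\]
By (\ref{sys}) the left side equals $\partial_\eta(\lambda v)$. Thus
\begin{equation}\label{eig}
v\cdot\nabla\lambda=0,\qquad \nabla_v\nabla\theta=\tfrac12(\Delta\theta-\partial_\eta\lambda)\,v .
\end{equation}

We work on the open set
\[
W=\{\rho>0,\ \nabla\theta\neq0\},
\]
with $q=|\nabla\theta|$, $u=\log\rho$, and the frame
\[
e_0=\partial_\eta,\qquad e_1=v/\rho,\qquad e_3=\nabla\theta/q,\qquad e_2=e_3\times e_1 .
\]
Let $\omega^0,\dots,\omega^3$ be the dual coframe. A one-form $X=\sum X^i\omega^i$ is written $(X^0,X^1,X^2,X^3)$. A numerical subscript $j$ on a function denotes its derivative along $e_j$. The connection forms on the product $I\times M$ are defined by the first equation below and satisfy the second, together with their cyclic permutations:
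\begin{equation}\label{cartan}
\nabla e_1=\Omega^3e_2-\Omega^2e_3,\qquad
d\Omega^1=-\Omega^2\wedge\Omega^3-K\,\omega^2\wedge\omega^3 .
\end{equation}

By (\ref{eig}), $e_1$ is an eigenvector of $\Hess\theta$ and is orthogonal to $\partial_\eta\nabla\theta$. Differentiating $\nabla\theta=qe_3$ and using the symmetry of the Hessian, we find functions $h,b,s,c$ with
\begin{equation}\label{O12}
\begin{gathered}
\Omega^1=-(s,0,b,c),\qquad \Omega^2=(0,h,0,0),\\
\lambda_1=q_1=0,\qquad \lambda_2=qs,\qquad q_2=qc .
\end{gathered}
\end{equation}
The third equation of (\ref{sys}) gives $\Omega^3(e_0)=-q$, and the $e_1$ component of the first gives $\Omega^3(e_3)=-\lambda$. Its other two components, with $\dv v=0$, determine $\nabla u$. So there are functions $k,m$ with
\begin{equation}\label{O3}
\Omega^3=(-q,k,m,-\lambda),\qquad du=(0,-m,k,-h).
\end{equation}
From $d\omega^0=0$ and $d\omega^1=\Omega^3\wedge\omega^2-\Omega^2\wedge\omega^3$, with its cyclic permutations, every one-form satisfies
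\begin{equation}\label{dX}
\begin{aligned}
(dX)_{01}&=X^1_0-X^0_1+qX^2,\\
(dX)_{02}&=X^2_0-X^0_2-qX^1+sX^3,\\
(dX)_{03}&=X^3_0-X^0_3-sX^2,\\
(dX)_{12}&=X^2_1-X^1_2+kX^1+mX^2,\\
(dX)_{13}&=X^3_1-X^1_3-hX^1-\lambda X^2,\\
(dX)_{23}&=X^3_2-X^2_3+\lambda X^1-bX^2-cX^3 .
\end{aligned}
\end{equation}

The $02$ and $03$ components of the equation for $d\Omega^2$ read $q(h-b)=ms$ and $qc=\lambda s$. With $\sigma=s/q$ they become
\begin{equation}\label{sig}
s=q\sigma,\qquad c=\lambda\sigma,\qquad b=h-m\sigma .
\end{equation}
Since $\partial_\eta e_3=q\sigma e_2$, the function $\sigma$ measures the turning of the phase fronts. It only changes sign under $v\to-v$. Put
\[
P=\lambda^2+m^2-q^2 .
\]
Equations (\ref{O12}) and (\ref{sig}) give $P_1=2mm_1$ and $P_2=2mm_2$. Further components of (\ref{cartan}) and of $d(du)=0$, each evaluated by (\ref{dX}), are
\begin{equation}\label{table}
\begin{array}{lll}
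\text{form}&\text{component}&\text{equation}\\ \hline
\Omega^2&01&h_0=-qk\sigma\\
&12&h_2=km\sigma\\
&13&h_3=-\lambda k\sigma-h^2-K\\[2pt]
\Omega^3&01&k_0=q(h\sigma-m)\\
&02&m_0=qk\\
&12&k_2=m_1+k^2+m^2+hb+K\\
&23&m_3=\lambda k-hm+P\sigma\\[2pt]
du&12&k_1=-m_2\\
&13&h_1=P\sigma\\[2pt]
\Omega^1&01&\sigma_1=-m\sigma\\
&02&b_0=q\sigma_2\\
&12&b_1=m^2\sigma .
\end{array}
\end{equation}

\medskip\noindent\textbf{Fronts that do not turn.} Suppose $\sigma=0$ on an open set. Then $d\omega^3=0$, so locally $\omega^3=dr$ with $r$ independent of time and $|\nabla r|=1$. Since $b=h$, the level surfaces of $r$ are totally umbilic. Also $F\cdot\nabla r=0$. By Lemma 1 the field belongs to II.

\medskip\noindent\textbf{Fronts that turn.} Now work where $\sigma\ne0$, and put $p=m_2=-k_1$ and $\tau=\sigma_0/(q\sigma)$. Apply $e_1$ and $e_0$ to $b=h-m\sigma$ and compare with the last two rows of (\ref{table}). This gives
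\begin{equation}\label{m1}
m_1=P,\qquad \sigma_2=-(2k+m\tau)\sigma .
\end{equation}
Next apply (\ref{dX}) to the closed forms $dm$ and $dh$:
\begin{align*}
0=(d\,dm)_{01}&=P_0+2qp,\\
0=(d\,dh)_{01}&=(P\sigma)_0+(qk\sigma)_1+qkm\sigma=\sigma(P_0+q\tau P-qp),\\
0=(d\,dh)_{12}&=(km\sigma)_1-(P\sigma)_2+kP\sigma+km^2\sigma=\sigma(4kP+m\tau P-3mp).
\end{align*}
The first two lines give $\tau P=3p$, and the third then gives $kP=0$.

Suppose $P\neq0$ on an open set. There $k=0$, and the row for $k_0$ gives $m=h\sigma$. Hence $hb=h^2-m^2$, and the row for $k_2$ becomes $P+h^2+K=0$. Applying $e_1$ yields $2mP+2hP\sigma=4mP=0$. Thus $m=0$ and $P=m_1=0$, a contradiction.

It follows that $P=0$, and so $m_1=m_2=0$. Finally,
\[
0=(d\,dm)_{02}=-(qk)_2+q\sigma m_3=-q\,(k_2+hm\sigma).
\]
Comparing with the row for $k_2$, we obtain the conditions
\begin{equation}\label{key}
q^2=\lambda^2+m^2,\qquad |\nabla u|^2=m^2+k^2+h^2=-K
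\qquad\text{wherever }\sigma\neq0 .
\end{equation}
For $K=+1$ these cannot hold, so $\sigma$ vanishes identically. It remains to integrate the other two cases.

\medskip\noindent\textbf{The flat case.} For $K=0$, (\ref{key}) gives $m=k=h=b=0$ and $\lambda=\epsilon q$ with $\epsilon=\pm1$. So $\rho$ is constant and $de_1=-\epsilon e_2\,d\theta$. Therefore $e_1=n(\theta)$ is a unit-speed spherical curve, and $\ell=n\times n'=-\epsilon e_3$. From $d\theta=\lambda(d\eta-\ell\cdot d\vec x)$ we get
\[
d(\eta-\ell\cdot\vec x)=(\lambda^{-1}-\ell'\cdot\vec x)\,d\theta .
\]
Thus $\eta-\ell\cdot\vec x=\mu(\theta)$ with $\mu'+\ell'\cdot\vec x=1/\lambda\neq0$. This is family III.

\medskip\noindent\textbf{The open case.} Let $K=-1$. If $m$ vanished on an open set, the rows for $m_0$ and $k_0$ would give $k=h=0$, contrary to (\ref{key}). We may therefore restrict to the dense open subset of $\{\sigma\ne0\}$ where $m\ne0$.

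We first determine $\rho$. The frame has divergences $\dv e_1=m$, $\dv e_2=-\lambda\sigma-k$ and $\dv e_3=h+b$. Using $m_1=0$, $k_2=-hm\sigma$ and the row for $h_3$,
\[
\Delta u=k_2-h_3-m^2-k(\lambda\sigma+k)-h(h+b)=-1-(m^2+k^2+h^2)=-2 .
\]
Since $|\nabla u|=1$ and $\operatorname{Ric}=-2g$, Bochner's formula gives $|\Hess u|^2=2$. The Hessian annihilates $\nabla u$. Its other two eigenvalues have sum $-2$ and sum of squares $2$, so both equal $-1$. The level sets of $u$ are therefore parallel horospheres, and $u=\log z+\text{const}$ in suitable half-space coordinates.

We next determine the direction of the field. The vectors $\varepsilon_i=e_i/z$ form a Euclidean orthonormal frame, and in the rest of this section all vector operations are Euclidean. Put $n=\varepsilon_1$. Then $F=Ce^{-i\theta}\,n\cdot d\vec x$, and the vertical component of $n$ is $n^z=u_1=-m\neq0$. The rule for a conformal change of connection gives
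\begin{align*}
dn&=(\Omega^3+u_1\omega^2-u_2\omega^1)\,\varepsilon_2+(-\Omega^2+u_1\omega^3-u_3\omega^1)\,\varepsilon_3\\
&=-(q\omega^0+\lambda\omega^3)\,\varepsilon_2-m\,\omega^3\varepsilon_3 .
\end{align*}
Because $\omega^0=d\eta$ and $q\omega^3=d\theta-\lambda\,d\eta$, the vector $n$ is a function of $(\eta,\theta)$ alone. Using (\ref{key}), its partial derivatives are
\begin{equation}\label{n}
n_\theta=-\frac{\lambda\varepsilon_2+m\varepsilon_3}{q},\qquad
n_\eta=n^z\ell,\qquad
\ell:=n\times n_\theta=\frac{m\varepsilon_2-\lambda\varepsilon_3}{q},
\end{equation}
and $|n_\theta|=1$. Hence $0=n_\theta\cdot n_{\eta\theta}=-n^z\,\ell\cdot n_{\theta\theta}$. So $n$ traces a great circle at each time, and $\ell=\ell(\eta)$.

Differentiating $\ell\cdot n=\ell\cdot n_\theta=0$ in $\eta$ now gives $\ell'=-\hat z+\ell^z\ell$. Here $|\ell^z|<1$, since $n^z\neq0$. After a rotation about the $z$ axis and a shift of $\eta$, the solution is $\ell=-(\operatorname{sech}\eta,0,\tanh\eta)$. Since $n_\eta$ is parallel to $\ell$, a constant shift of $\theta$, absorbed in $C$, then gives
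\begin{equation}\label{nsol}
n=(-\tanh\eta\cos\theta,\ \sin\theta,\ \operatorname{sech}\eta\cos\theta),\qquad \cos\theta\neq0 .
\end{equation}

Last, we determine the phase. Its Euclidean gradient is $q\varepsilon_3/z$. By (\ref{n}) and (\ref{nsol}), three independent vector fields act as follows:
\[
\begin{array}{c|cccc}
&\xi&y&z\cosh\eta&\theta\\ \hline
n\cdot\nabla&0&\sin\theta&\cos\theta&0\\
n_\theta\cdot\nabla&0&\cos\theta&-\sin\theta&\cos\theta/(z\cosh\eta)\\
\partial_\eta+z\,\ell\cdot\nabla&0&0&0&0
\end{array}
\]
All three annihilate both $\xi$ and $Y:=y-z\cosh\eta\tan\theta$, so locally $Y=Y(\xi)$. Substituting $\tan\theta=(y-Y)/(z\cosh\eta)$ into $F=Ce^{-i\theta}n\cdot d\vec x$ gives (\ref{IV}).

\medskip
We have covered a dense open subset of $W$. On the interior of $\{\rho=0\}$, and on the interior of $\{\rho>0,\nabla\theta=0\}$, the field is locally in I. The union of these three sets is dense, which proves Theorem 1.

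\section{Stationary Waves in Closed, Flat and Open Universes}

We turn to fields that are regular on all of space. A smooth solution of a hyperbolic system can have different forms in different regions, so Theorem 1 alone does not settle this question.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $F\not\equiv0$ be a parallel field on $I\times M$, where the interval $I$ may be arbitrarily short.}
\begin{itemize}
\item[(a)] \emph{If $M=S^3$, then $F$ has the form (\ref{I}) everywhere.}
\item[(b)] \emph{If $M=\R^3$, then either $F$ has the form (\ref{I}) everywhere or, after a rotation,}
\begin{equation}\label{plane}
F=e^{-if(\eta-z)}\,\Phi(\zeta)\,d\zeta+e^{-i\tilde f(\eta+z)}\,\overline{\Phi(\zeta)}\,d\bar\zeta,
\end{equation}
\emph{where $\Phi$ is an entire function of $\zeta=x+iy$.}
\item[(c)] \emph{If $M=H^3$ and $F$ is real analytic, then $F$ has everywhere one of three forms: (\ref{I}); (\ref{II}) with $\Sigma$ a horosphere or a hyperbolic plane; or, up to a proper isometry and a shift of $\eta$, (\ref{IV}) with $Y$ real and meromorphic on $\R$.}
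\end{itemize}

We use two classical theorems. Holmgren's theorem \cite{Hor} says that a smooth solution of a linear system with analytic coefficients, if it vanishes on one side of a non-characteristic hypersurface, vanishes near that hypersurface. Rad\'o's theorem \cite{Rud} says that a continuous function which is holomorphic off its zero set is holomorphic everywhere.

\medskip\noindent\textbf{Lemma 2.} \emph{Let the function or one-form $\psi$ solve the wave equation on $T\times M$, with $T$ an open interval. Suppose that, for each $x\in M$, $\psi(\cdot,x)$ is either identically zero or nowhere zero. If $\psi$ vanishes on a non-empty open set, then $\psi\equiv0$.}

\smallskip
Indeed, let $U\neq\emptyset$ be the interior of $\{x:\psi(\cdot,x)\equiv0\}$. If $U\neq M$, some small geodesic ball $B\subset U$ has a boundary point $x\notin U$. The cylinder $T\times\partial B$ is timelike, hence non-characteristic. By Holmgren's theorem $\psi$ vanishes near a point $(\eta,x)$. The hypothesis then gives $x\in U$, a contradiction.

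\medskip\noindent\textbf{Step 1: if $W$ is empty, then $F$ belongs to I globally.} On each component of $I\times\{\rho>0\}$ the field has the form (\ref{I}), with some constant frequency. Let $\nu$ be the frequency on one component. Lemma 2 applies to $\psi=\partial_\eta F+i\nu F$ and shows that $F=e^{-i\nu\eta}V(x)$ everywhere. The equations $\curl V=\nu V$, $\dv V=0$ are elliptic, so $V$ is analytic. A non-zero constant multiple of $V$ is real on an open set, and hence everywhere.

\medskip\noindent\textbf{Step 2: if $K\geq0$, then $\sigma=0$ on $W$.} For $K=+1$ this follows from (\ref{key}). Let $K=0$ and suppose $\sigma\neq0$ at some point. Wherever $\sigma\ne0$ we have $m=k=h=b=0$, so
\[
\nabla_{e_2}e_2=0,\qquad u_2=0,\qquad \sigma_2=0,\qquad (1/\lambda)_2=-\sigma .
\]
Follow the straight line tangent to $e_2$, at fixed time, in the direction in which $q=|\lambda|$ increases. Both $\rho$ and $\sigma$ stay constant, so by continuity the line remains in $\{\sigma\neq0\}$ as long as $\lambda$ is bounded. But $1/\lambda$ tends to zero at a finite distance, at a point where $\rho>0$ and $\lambda$ is smooth. This is impossible.

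\medskip\noindent\textbf{Step 3: if $K\ge0$, every phase front extends to a complete surface.} By Step 2, near any point of $W$ the field has the form (\ref{II}). Let $\Sigma$ be the complete sphere or plane containing the front through that point. Choose a small closed rectangle $Q$ in $(\eta,r)$, centred at the point, on which $\theta=(f+\tilde f)/2$ has $\partial_r\theta\neq0$. Extend $\varphi$ to a smooth form on all of $\Sigma$ by taking the $(1,0)$ part of $e^{if}F|_\Sigma$ at the centre of $Q$. Let $D$ be the interior of
\[
\{y\in\Sigma:\ \varphi(y)\neq0\ \text{ and (\ref{II}) holds on }Q\times\{y\}\}.
\]
Then $D$ is non-empty and $\varphi$ is holomorphic on $D$.

Suppose that $y\in\overline D$ and $\varphi(y)\neq0$. By continuity $Q\times\{y\}\subset W$. Near each point of this set, $e_3$ is the unit normal of a time-independent family of parallel umbilic surfaces, so it is analytic. It agrees with $\pm\nabla r$ on an open subset, and hence throughout a connected neighbourhood. By compactness of $Q$, we have $F\cdot\nabla r=0$ on $Q\times D'$ for some disc $D'$ around $y$. Lemma 1 gives the form (\ref{II}) there, and comparison on $D\cap D'$ shows that it holds with the same $f,\tilde f,\varphi$. Thus $y\in D$.

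Consequently $\varphi=0$ on $\partial D$. The form equal to $\varphi$ on $D$ and to zero elsewhere is continuous, and by Rad\'o's theorem it is holomorphic on $\Sigma$. It is not identically zero, so $\Sigma\setminus D$ is discrete.

A sphere carries no non-zero holomorphic one-form. (A related obstruction from spherical level sets, for time-independent Beltrami fields, is due to Enciso and Peralta-Salas \cite{EP}.) In $S^3$ every complete umbilic surface is a sphere. So $W$ is empty, and Step 1 proves (a).

\medskip\noindent\textbf{Step 4: the flat universe.} Suppose $W$ is non-empty. By Step 3, each point of $W$ lies in a plane, at the same time, on which $\nabla\theta$ is non-zero and normal outside a discrete set. Fix one point of $W$, rotate so that $r=z$, and let $T$ be the open time interval of its rectangle $Q$. At each time in $T$ there is then a horizontal plane of this kind. A second such plane that was not horizontal would meet it in a line, along which $\nabla\theta$ would have two different directions.

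Hence $\nabla\theta$ is vertical or zero on all of $T\times\{\rho>0\}$. By (\ref{sys}), $\partial_\eta v^z=0$, so $|F^z|$ is independent of time on $T\times\R^3$. The component $F^z$ solves the wave equation and vanishes on $Q\times D$. Lemma 2 gives $F^z=0$ on $T\times\R^3$, and uniqueness for the Cauchy problem extends this to $I\times\R^3$. Lemma 1 now gives (\ref{plane}), which proves (b).

\medskip\noindent\textbf{Step 5: the open universe.} By Theorem 1, $F$ belongs to I, II or IV on some open set. In the first case, (\ref{I}) extends by analyticity. In the second, the identity $F\cdot\nabla r=0$ extends to all of $H^3$, with the centre removed if the surfaces are spheres. Lemma 1 then applies with $D=\Sigma$, and spheres are excluded as before.

In the third case, $F=C(-i\,dy+G\beta)$ holds everywhere with $G$ analytic and not identically zero. Use the global coordinates $(\eta,\xi,y,z)\in I\times\R^2\times(0,\infty)$. The quotient of analytic functions $Y=i(1-wG)/G$ is real and independent of $\eta,y,z$ on an open set, and hence everywhere. This proves (c).

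Without analyticity, the local solutions in $H^3$ can be joined to one another. If $1/Y$ is smooth with compact support, the wave $G\beta$ in (\ref{IVb}) is confined to a slab. Two such waves, supported in the disjoint slabs $0\le x+z\sinh\eta\le1$ and $2\le x+z\sinh(\eta-1)\le3$, can be added to the same static field. Theorem 1 describes the pieces of any such solution, but we do not list all the ways of joining them.

\bigskip
In summary, the expansion of the universe does not destroy the alignment of $\vec E$ and $\vec B$: parallel fields exist for every scale factor and every $K$. Read as an obstruction to parallel fields, the conclusion of \cite{PHD} therefore does not hold. The background acts through the spatial curvature, since a phase front can turn only where $|\nabla\log\rho|^2=-K$. Such turning is impossible in a closed universe, possible only locally in a flat one, and possible globally in an open one. On the unit $S^3$, the eigenvalues of the curl on divergence-free fields are the integers $\nu$ with $|\nu|\geq2$, with multiplicity $\nu^2-1$ \cite{Bar}. The parallel fields of a closed universe are thus exactly
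\[
\vec E=a^{-2}\,v\cos(\nu\eta+\delta),\qquad \vec B=-a^{-2}\,v\sin(\nu\eta+\delta),
\]
with $\delta$ constant and $v$ in the real eigenspace of eigenvalue $\nu$.

\begin{thebibliography}{99}
\bibitem{CO} C. Chu and T. Ohkawa, Phys. Rev. Lett. \textbf{48}, 837 (1982).
\bibitem{Sal} N. Salingaros, J. Phys. A \textbf{19}, L101 (1986).
\bibitem{Bro} K. R. Brownstein, Phys. Rev. A \textbf{35}, 4856 (1987).
\bibitem{PHD} C. Pinheiro, J. A. Helay\"el-Neto and G. S. Dias, \emph{Non-parallel electric and magnetic fields in a gravitational background, stationary gravitational waves and gravitons}, arXiv preprint (1996); see also hep-th/0006129.
\bibitem{SKU} K. Shimoda, T. Kawai and K. Uehara, Am. J. Phys. \textbf{58}, 394 (1990).
\bibitem{UKS} K. Uehara, T. Kawai and K. Shimoda, J. Phys. Soc. Jpn. \textbf{58}, 3570 (1989).
\bibitem{Nis} T. Nishiyama, \emph{General plane or spherical electromagnetic waves with electric and magnetic fields parallel to each other}, Wave Motion \textbf{54} (2015).
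\bibitem{Goto} S. Goto, \emph{Contact topology and electromagnetism: the Weinstein conjecture and Beltrami--Maxwell fields}, arXiv:2310.17925.
\bibitem{ADPK} E. M. C. Abreu, S. A. Diniz, C. Pinheiro and F. C. Khanna, \emph{Electromagnetic waves, gravitational coupling and duality analysis}, hep-th/0510241.
\bibitem{MW} C. W. Misner and J. A. Wheeler, Ann. Phys. \textbf{2}, 525 (1957).
\bibitem{Bat} H. Bateman, \emph{The Mathematical Analysis of Electrical and Optical Wave-Motion}, Cambridge University Press (1915).
\bibitem{CK} J. N. Clelland and T. Klotz, \emph{Beltrami fields with nonconstant proportionality factor}, arXiv:1902.01890.
\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, Section 8.6; for systems, F. John, \emph{Partial Differential Equations}, 4th ed., Springer, Chapter 3.
\bibitem{Rud} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, Chapter 12.
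\bibitem{EP} A. Enciso and D. Peralta-Salas, \emph{Beltrami fields with a nonconstant proportionality factor are rare}, arXiv:1402.6825.
\bibitem{Bar} C. B\"ar, \emph{The curl operator on odd-dimensional manifolds}, J. Math. Phys. \textbf{60}, 031501 (2019).
\end{thebibliography}

\end{document}
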